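\documentclass[a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\F}{\mathcal F}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{teoletter}{Theorem}
\renewcommand{\theteoletter}{\Alph{teoletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Flags of $\SO_0(p,q)$ transverse to a pair]{A short count of the components of the space of flags of $\SO_0(p,q)$ transverse to a pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

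\begin{abstract}
We give a short proof of the theorem of Kineider--Troubat which counts, in every self-opposite flag variety of $\SO_0(p,q)$, the connected components of the set of flags transverse to two transverse flags, and describes how inversion in the unipotent radical permutes them. One reduced word and one identity in $\SL(2,\R)$ serve for all signatures and all parabolic subgroups. The known counts for Borel subgroups are reproved rather than quoted. We recover all the numbers of components and the restrictions on Anosov subgroups, correct several of the numbers of stable components, and compute the involution in the cases that were left open.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Anosov representations, defined by Labourie \cite{Lab} and extended to all hyperbolic groups by Guichard--Wienhard \cite{GW12}, embed the boundary of the group in a flag variety as a set of pairwise transverse flags. Sambarino asked whether, for the full flags of $\SL(d,\R)$, this forces the group to be virtually a free group or a surface group. Dey \cite{Dey} related the question to the following construction.

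Let $F_0,F_\infty$ be transverse points of a self-opposite flag variety $G/P_\Theta$. Write $\Omega(F)$ for the set of flags transverse to $F$, and put
\[X_\Theta=\Omega(F_0)\cap\Omega(F_\infty).\]
The unipotent radical $U_\Theta$ of the stabilizer of $F_\infty$ acts simply transitively on $\Omega(F_\infty)$, and $\iota(uF_0)=u^{-1}F_0$ defines an involution of $X_\Theta$. A connected component is \emph{stable} if $\iota$ maps it to itself.

\begin{theorem}[Dey--Greenberg--Riestenberg, \cite{DGR}]\label{th:DGR}
If $X_\Theta$ has no stable component, then every $P_\Theta$-Anosov subgroup of $G$ is virtually a free group or a surface group.
\end{theorem}

The main result of Kineider--Troubat \cite{KT} describes $\pi_0(X_\Theta)$ and the action of $\iota$ for $\SO_0(p,q)$, $p\ge q\ge2$. It consists of three statements, and our aim is to give a simpler proof of all three. The simple roots are labelled as in \cite{KT} (see Section \ref{sec:conv}), and we set
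\[n_q=2\sum_{j\ge0}\binom q{4j}=2^{q-1}+2^{q/2}\cos\frac{q\pi}4 .\]

\begin{teoletter}\label{th:A}
Let $p>q+1$.
\begin{itemize}
\item If $\Theta\not\supset\{1,\dots,q-1\}$, then $X_\Theta$ has $2^{|\Theta\setminus\{q\}|}$ components, all stable.
\item If $\Theta\supset\{1,\dots,q-1\}$, then $X_\Theta$ has $3$, $11$ or $3\cdot2^{q-1}$ components according as $q=2$, $q=3$ or $q\ge4$. Respectively $1$, $1$ and $n_q$ of them are stable.
\end{itemize}
\end{teoletter}

\begin{teoletter}\label{th:B}
Let $p=q+1$.
\begin{itemize}
\item If $\Theta\not\supset\{1,\dots,q-1\}$, then $X_\Theta$ has $2^{|\Theta|}$ components. None is stable if $q\in\Theta$ and $q\equiv1,2\pmod 4$. Otherwise all are.
\item If $\Theta=\{1,\dots,q-1\}$, the numbers are those of Theorem \ref{th:A}.
\item If $\Theta=\{1,\dots,q\}$, then $X_\Theta$ has $8$, $30$ or $(q+5)2^{q-1}$ components according as $q=2$, $q=3$ or $q\ge4$. The number of stable ones is $0$ if $q\equiv1,2\pmod4$, it is $2$ if $q=3$, and it is $2n_q$ otherwise.
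\end{itemize}
\end{teoletter}

\begin{teoletter}\label{th:C}
Let $p=q$. We exclude the case where $q$ is odd and $\Theta$ contains exactly one of $q,q'$, which is the only one that is not self-opposite.
\begin{itemize}
\item If $\Theta$ omits a simple root, then $X_\Theta$ has $2^{|\Theta|}$ components. All are stable if $\Theta\cap\{q,q'\}=\emptyset$ or $q\equiv0\pmod4$. Otherwise none is stable if $q\equiv2\pmod4$, and half of them are if $q$ is odd.
\item If $\Theta$ contains every simple root, then $X_\Theta$ has $4$, $20$ or $3\cdot2^q$ components according as $q=2$, $q=3$ or $q\ge4$. The number of stable ones is $2n_q$, $2n_{q-1}$, $0$ or $2(n_q-n_{q-1})$ according as $q\equiv0,1,2$ or $3\pmod4$.
\end{itemize}
\end{teoletter}

All the numbers of components are those of \cite{KT}, but some numbers of stable components are not. The differences occur for $p>q\ge3$ and $\Theta\supset\{1,\dots,q-1\}$. For $q=3$, \cite{KT} states six stable components where we find $1$ or $2$. For $q\ge4$, it states $2^{q-1}$ (or, in one case, half of the total) where we find $n_q$, and $2^q$ where we find $2n_q$. Some correction is unavoidable, since an involution of a set of $11$ elements cannot have six fixed points. The cases of Theorem \ref{th:C} with $q\ge3$ and $q,q'\in\Theta$ are stated in \cite{KT} without the involution. The application to Anosov subgroups is unaffected.

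\begin{teoletter}[\cite{KT}]\label{th:D}
Suppose that $p=q+1$, $q\equiv1,2\pmod4$ and $q\in\Theta$, or that $p=q\equiv2\pmod4$ and $\Theta$ meets $\{q,q'\}$. Then every $P_\Theta$-Anosov subgroup of $\SO_0(p,q)$ is virtually a free group or a surface group.
\end{teoletter}

Evans--Riestenberg \cite{ER} have since determined, for all split groups, the flag varieties in which transverse circles are locally maximally transverse. The constructions of Anosov subgroups in \cite[Section 5]{KT} are a separate matter, which we do not revisit.

The proof in \cite{KT} factors the transversality minors by an iterated change of variables, studies the asymptotics of the new variables along each wall, and reduces coloured sign matrices to a normal form. We need none of these steps. We write a generic unipotent element as a product of simple root elements and record their signs. Every wall is then crossed by conjugating with one $2\times2$ matrix. If $\Theta$ omits a long root, the count follows in a few lines. Otherwise it reduces to the connectedness of the level sets of a quadratic function on a cube. The value of this function is read from an element $\zeta$ of a spin group, and $\iota$ acts by $\zeta\mapsto\zeta^{-1}$.

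Most of these ideas come from the study of full flags of split groups. The product coordinates are Lusztig's \cite{Lus}, and the use of galleries goes back to Deodhar \cite{Deo}. The reduction to moves on signs is due to Rietsch \cite{Rie} and Shapiro--Shapiro--Vainshtein \cite{SSV1}. For split groups, Proposition \ref{prop:cells} is a form of a theorem of Zelevinsky \cite[Theorem 2.2]{Zel}. We keep his strategy of covering the space up to codimension two, but avoid twisted minors and determinantal identities, and we allow root multiplicities. The quadratic function and the role of $E_6$ come from \cite{SSV2,SSVZ}, and Lemma \ref{lem:cube}(ii) is in substance \cite[Theorem 6.2]{SSVZ}. We prove it by an induction on the dimension of the cube, without the theory of groups generated by transvections \cite{Jan}. The Borel counts in Theorems \ref{th:B} and \ref{th:C} were known from \cite{GSV,SSV1,Zel}. Finally, labelling components by elements of a spin group, and the words \emph{thin} and \emph{thick}, are taken from the work of Alves--Saldanha \cite{AS} on $\SL(n,\R)$.

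Section \ref{sec:flags} fixes notation and recalls the Bruhat decomposition. Section \ref{sec:inv} defines the invariants. Section \ref{sec:count} counts the components, and Section \ref{sec:iota} computes the involution.

\section{Flag varieties of \texorpdfstring{$\SO_0(p,q)$}{SO(p,q)}}\label{sec:flags}

\subsection{Conventions}\label{sec:conv}

Let $a_1,\dots,a_p,b_1,\dots,b_q$ be an orthogonal basis of $\R^{p,q}$, with the $a_j$ of norm $1$ and the $b_j$ of norm $-1$. Put $e_j=a_j+b_j$ and $\tilde e_j=a_j-b_j$ for $j\le q$. From now on $G$ is the connected fourfold cover of $\SO_0(p,q)$ with maximal compact subgroup $K=\Spin(p)\times\Spin(q)$. It has the same flag varieties as $\SO_0(p,q)$. We write $-1$ for $(-1,-1)\in K$.

Let $A$ be the connected subgroup which scales $e_j$ and $\tilde e_j$ by $\exp(\varepsilon_j)$ and $\exp(-\varepsilon_j)$, and fixes the $a_j$ with $j>q$. Let $M$ and $M^*$ be its centralizer and normalizer in $K$. The Weyl group $M^*/M$ has simple reflections $s_i$ and longest element $w_0$, and $\dot w$ denotes a representative of $w$. The set $\Delta$ of simple roots is labelled as follows:
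\begin{itemize}
\item if $p>q$, then $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i\le q-1$, and $\alpha_q=\varepsilon_q$;
\item if $p=q$, then $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i\le q-2$, $\alpha_{q'}=\varepsilon_{q-1}-\varepsilon_q$ and $\alpha_q=\varepsilon_{q-1}+\varepsilon_q$.
\end{itemize}
The root $\varepsilon_q$ has multiplicity $m_q=p-q$. The other simple roots are called \emph{long} and have multiplicity $m_i=1$. Their number $\ell$ is $q-1$ if $p>q$, and $q$ if $p=q$. The opposition $i\mapsto i^*$ induced by $-w_0$ is trivial, except that it exchanges $q$ and $q'$ when $p=q$ is odd. We always assume that $\Theta\subset\Delta$ is self-opposite, that is, $\Theta^*=\Theta$.

Let $U$ and $U^-$ be the unipotent groups of the positive and negative roots. For $t\in\mathfrak g_{\alpha_i}\simeq\R^{m_i}$ put $x_i(t)=\exp t$. If $m_i=1$, we identify $\mathfrak g_{\pm\alpha_i}$ with $\R E_{12}$ and $\R E_{21}$ by an embedding of $\mathfrak{sl}(2,\R)$ for which $r_i(\theta)=\exp\theta(E_{12}-E_{21})$ lies in $K$. Then $\sigma_i=r_i(\pi/2)$ represents $s_i$. The element $\gamma_i=\sigma_i^2\in M$ has central square, and
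\begin{equation}\label{eq:gamma}
\gamma_i\,x_j(t)\,\gamma_i^{-1}=x_j\big((-1)^{c_{ij}}t\big),\qquad c_{ij}=\alpha_j(\alpha_i^\vee).
\end{equation}
The integer $c_{ij}$ is odd exactly when $i$ is long and $j$ is adjacent to $i$ in the Dynkin diagram.

If $\alpha_i=\varepsilon_j\mp\varepsilon_{j+1}$, then $r_i$ rotates the planes $(a_j,a_{j+1})$ and $(b_j,b_{j+1})$ at unit speed, in equal or opposite directions respectively. In Clifford notation, therefore,
\begin{equation}\label{eq:cliff}
\gamma_i=(\pm a_ja_{j+1},\,b_jb_{j+1})\ \text{ up to the factor $-1$},\qquad \gamma_i^2=-1 .
\end{equation}
If $p=q+1$, then $r_q$ rotates only the plane $(a_q,a_{q+1})$, so $\sigma_q\in\Spin(p)\times\{1\}$.

\subsection{Transversality and galleries}

Let $P=MAU^-$ and let $P_\Theta\supset P$ be the parabolic subgroup of type $\Theta$, so that $P_\Delta=P$. In $\F^\Theta=G/P_\Theta$, let $F_0^\Theta$ be the base point and $F_\infty^\Theta=\dot w_0F_0^\Theta$. Then $\Omega(F_\infty^\Theta)=UF_0^\Theta$, and $gF_0^\Theta$ is transverse to $F_0^\Theta$ if and only if $g\in P_\Theta\dot w_0P_\Theta$. We omit $\Theta$ from the notation when $\Theta=\Delta$, and we identify $X$ with $U\cap P\dot w_0P$.

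The projection $\pi:\F\to\F^\Theta$ is open and maps $X$ onto a dense subset of $X_\Theta$. So $\pi_0(X)\to\pi_0(X_\Theta)$ is surjective.

An \emph{$i$-panel} is a fibre of $\F\to G/P_{\Delta\setminus\{i\}}$. Given a reduced word $(i_1,\dots,i_N)$ for $w_0$, a \emph{gallery} is a sequence $F_0,F_1,\dots,F_N$, starting at the base point, in which $F_{k-1}$ and $F_k$ are distinct points of an $i_k$-panel. We use the following standard forms of the Bruhat decomposition (see \cite{BT} and \cite[Chapter VII]{Kna}).
\begin{itemize}
\item[(B1)] The $i$-panel through $gF_0$ consists of the distinct points $gx_i(t)F_0$, $t\in\R^{m_i}$, and $g\dot s_iF_0$.
\item[(B2)] Sending a gallery to its endpoint is a semialgebraic homeomorphism onto $\Omega(F_0)$.
\item[(B3)] $\F$ is the disjoint union of the orbits $U\dot wF_0$. For each $i$-panel there is a $w$ with $ws_i>w$ such that one point of the panel lies in $U\dot w\dot s_iF_0$ and all the others lie in $U\dot wF_0$. We call that point \emph{special}.
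\item[(B4)] Each $g\in G$ lies in $U^-z(g)AU^-$ for a unique $z(g)\in M^*$. The map $z$ is continuous on each $P\dot wP$, and $z(g^{-1})=z(g)^{-1}$. If $g\in P\dot wP$, $g'\in P\dot w'P$ and the length of $ww'$ is the sum of those of $w$ and $w'$, then $z(gg')=z(g)z(g')$.
\end{itemize}

\section{Invariants of transverse flags}\label{sec:inv}

\subsection{Minors}

The following functions are the generalized minors of \cite{FZ}. They play the part of the minors and Pfaffians of \cite{KT}.

\begin{lemma}\label{lem:delta}
For each $i$ with $m_i=1$ there is a continuous function $\delta_i:G\to\R$ with the following properties.
\begin{enumerate}
\item[(a)] $\delta_i(g)$ has the sign of $\delta_i(z(g))$. Moreover $\delta_i(g\gamma_j)$ equals $-\delta_i(g)$ if $j=i$, and $\delta_i(g)$ otherwise.
\item[(b)] If $i\in\Theta$, then $uF_0^\Theta\mapsto\delta_i(u)$, for $u\in U$, is well defined and does not vanish on $X_\Theta$.
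\item[(c)] $\delta_i(g^{-1})=\kappa_i\delta_{i^*}(g)$. Here $\kappa_i=-1$ if $p=q+1$, $i=q$ and $q\equiv1,2\pmod4$, or if $p=q\equiv2\pmod 4$ and $i\in\{q,q'\}$. In all other cases $\kappa_i=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i\notin\{q,q'\}$, let $V_i=\Lambda^i\R^{p,q}$ and $v_i=\tilde e_1\wedge\dots\wedge\tilde e_i$. Otherwise $G$ is split, and we let $V_i$ be the real spin or half-spin representation, with lowest weight vector $v_i$, for which the line $\R v_i$ is preserved by $P_{\{i\}}$. In both cases the weight of $v_i$ is $-1$ on $\alpha_i^\vee$ and $0$ on the other simple coroots.

There is a nondegenerate invariant pairing $B_i:V_i\times V_{i^*}\to\R$. When $i^*=i$, it is symmetric if $\kappa_i=1$ and skew if $\kappa_i=-1$ \cite[Chapter VIII, \S13]{Bou}. When $i^*\ne i$, we take $B_{i^*}$ to be the transpose of $B_i$. Put $\delta_i(g)=B_i(gv_i,v_{i^*})$. Then (c) follows from invariance.

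The group $U^-$ fixes $v_i$ and $v_{i^*}$, the group $A$ scales them positively, and $\gamma_j$ acts on $v_i$ by the parity of its weight on $\alpha_j^\vee$. This gives (a). For (b), note that $P_\Theta$ preserves both lines, that the unipotent group $U\cap P_\Theta$ therefore fixes $v_i$, and that the highest weight vector $\dot w_0v_i$ pairs nontrivially with $v_{i^*}$.
\end{proof}

\subsection{The spin invariant}

\begin{lemma}\label{lem:z}
If $m_i=1$ and $t\neq0$, then $z(x_i(t))=\sigma_i^{\sgn t}$.
\end{lemma}

\begin{proof}
The Iwasawa decomposition $x_i(t)\in r_i(\arctan t)AU^-$ holds in $\SL(2,\R)$, and so in $G$ by continuity from $t=0$. On each of the intervals $0<\pm\theta<\pi$, the map $\theta\mapsto z(r_i(\theta))$ is continuous and takes finitely many values. It is thus equal to its value $\sigma_i^{\pm1}$ at $\pm\pi/2$.
\end{proof}

For $u\in X$, let $\zeta(u)$ be $z(u)$ if $p=q$, and the $\Spin(q)$-component of $z(u)$ if $p>q$. Since $z(u)$ represents $w_0$, it sends $e_j$ to $\pm\tilde e_j$, except that it sends $e_q$ to $\pm e_q$ when $p=q$ is odd. As it lies in $K$, it multiplies $a_j$ and $b_j$ by opposite signs, or by equal signs in that exceptional case. Writing $b_I=\prod_{j\in I}b_j$ and $a_J=\prod_{j\in J}a_j$, we see that $\zeta$ takes its values in
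\begin{equation}\label{eq:Z}
Z=\begin{cases}
\{\pm b_I\}&\text{if }p>q,\\[2pt]
\big\{(\pm a_J,\pm b_I):\ J=I\mathbin{\triangle}\{1,\dots,2\lfloor q/2\rfloor\}\big\}&\text{if }p=q,
\end{cases}
\end{equation}
where $I$ runs over the even subsets of $\{1,\dots,q\}$ and the signs are independent. In both cases $|Z|=2^{\ell+1}$. By (B4), $\zeta$ is locally constant on $X$ and $\zeta(u^{-1})=\zeta(u)^{-1}$.

\section{Counting connected components}\label{sec:count}

\subsection{Cells and flips}

Colour the nodes of the Dynkin diagram black and white so that neighbours differ, with $q$ white if $p>q$, and $q,q'$ black if $p=q$. Let $r=q$ in the first case and $r=q-1$ in the second, so that $2r$ is the Coxeter number. List the black nodes, then the white nodes, and repeat this $r$ times. The result is a reduced word $(i_1,\dots,i_N)$ for $w_0$ \cite[Chapter V, \S6, Exercise 2]{Bou}, which we fix. If $p>q$ we arrange that $i_N=q$.

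We display the letters in an array with rows indexed by $\Delta$ and with $2r$ columns, to be read column by column. Black rows have their entries in the odd columns, and white rows in the even columns. Here is the array for $p>q=4$. The dots are the entries, and the stars will be used in Section \ref{sec:full}.
\[
\begin{array}{c|cccccccc}
 &1&2&3&4&5&6&7&8\\\hline
1&\bullet&\ast&\bullet&\ast&\bullet&&\bullet&\\
2&&\bullet&&\bullet&\ast&\bullet&\ast&\bullet\\
3&\bullet&\ast&\bullet&\ast&\bullet&&\bullet&\\
4&&\bullet&&\bullet&&\bullet&&\bullet
\end{array}
\]

\begin{definition}
A \emph{pattern} is a choice of sign for each entry in the rows with $m_i=1$. Its \emph{cell} is the set of products $x_{i_1}(t_1)\cdots x_{i_N}(t_N)$ in which all the $t_k$ are nonzero and the scalar ones have the chosen signs.

For each entry $(i,k-1)$ with $m_i=1$, the \emph{flip} $f_{i,k}$ negates the entries $(i,k-1)$ and $(i,k+1)$, called its \emph{ends}. If $i$ is long, it also negates the entries $(j,k)$ with $j$ adjacent to $i$. Positions outside the array are ignored. The flip is \emph{inner} if it has two ends, that is if $k<2r$, and \emph{final} otherwise. An inner flip is \emph{active} at a pattern if its ends have opposite signs.
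\end{definition}

Cells are connected, because $\R^m\setminus\{0\}$ is connected for $m\ge2$. Flips act both on the parameters $t_k$ and on patterns. Since the first entry changed by $f_{i,k}$ is $(i,k-1)$, the flips form a basis of the $\FF_2$-vector space of all changes of pattern.

A flip \emph{toggles} an inner flip if it changes exactly one of its ends. Let $\Sigma$ be the set of inner flips in the long rows. In $\Sigma$, the flip $f_{i,k}$ toggles exactly the $f_{i,k\pm2}$ and the $f_{j,k\pm1}$ with $j$ adjacent to $i$. This relation is symmetric and makes $\Sigma$ a connected graph, which is empty only for $p=q=2$.

We can write an element of a cell as
\[u_1\,x_i(t)\,h\,x_i(t')\,u_2\qquad\text{or}\qquad u_1\,x_i(t)\,h,\]
where $t,t'$ are the ends of a given inner flip, or $t$ is the end of a given final flip. Here $h$ is a product of factors $x_j$ with $j\ne i$. By \eqref{eq:gamma}, the flip negates its ends and conjugates $h$ by $\gamma_i$.

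\begin{lemma}\label{lem:flip}
An inner flip in row $i$ preserves $z$ if it is active, and multiplies it by $\gamma_i^{\pm2}$ otherwise. The final flip of row $i$ multiplies $z$ on the right by $\gamma_i^{\pm1}$. In particular, the only flip which changes the sign of $\delta_i$ is the final flip of row $i$.
\end{lemma}

\begin{proof}
Let $\epsilon,\epsilon'$ be the signs of $t,t'$. By (B4) and Lemma \ref{lem:z}, the flip replaces the factor $\sigma_i^\epsilon z(h)$ of $z$ by
\[\sigma_i^{-\epsilon}\,\gamma_i^{\epsilon}z(h)\gamma_i^{-\epsilon}=\sigma_i^\epsilon z(h)\,\gamma_i^{-\epsilon}.\]
An inner flip also replaces the next factor $\sigma_i^{\epsilon'}$ by $\gamma_i^{-\epsilon'}\sigma_i^{\epsilon'}$, so it multiplies $z$ by the central element $\gamma_i^{-\epsilon-\epsilon'}$. The last assertion follows from Lemma \ref{lem:delta}(a).
\end{proof}

\begin{prop}\label{prop:cells}
The cells are disjoint open subsets of $X$ with dense union.
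\begin{enumerate}
\item[(i)] Two cells lie in the same component of $X$ if and only if their patterns are related by a sequence of active flips.
\item[(ii)] If $i\notin\Theta$ and $m_i=1$, two cells related by the final flip of row $i$ project to the same component of $X_\Theta$.
\end{enumerate}
\end{prop}

\begin{proof}
We may compute in $\SO_0(p,q)$. Call step $k$ of a gallery special if $F_k$ is the special point of its $i_k$-panel. By (B1) and (B3), the galleries with no special step are those of the form $F_k=x_{i_1}(t_1)\cdots x_{i_k}(t_k)F_0$ with nonzero parameters. By (B2) and invariance of domain, the cells are disjoint open subsets of $X$.

Once $F_{k-1}$ is chosen, $F_k$ ranges over a set of dimension $m_{i_k}$, in which at most one point is special. So the cells are dense. Moreover, outside a semialgebraic set of codimension at least two, a gallery has at most one special step, and that step has $m_{i_k}=1$.

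Let $m_i=1$. In the copy of $\SL(2,\R)$ attached to $i$, consider
\[g_\tau=\begin{pmatrix}0&1\\-1&\tau\end{pmatrix},\qquad\text{so that}\quad
g_\tau=x_i(1/\tau)\begin{pmatrix}1/\tau&0\\-1&\tau\end{pmatrix}\quad\text{for }\tau\ne0 .\]
Let $h$ be a product of factors $x_j(t)$ with $j\ne i$. It commutes with $\exp\mathfrak g_{-\alpha_i}$, because $\alpha_j-\alpha_i$ is not a root. Hence
\begin{equation}\label{eq:wall}
g_\tau h\,g_\tau^{-1}=x_i(1/\tau)\,h_\tau\,x_i(-1/\tau)\qquad(\tau\neq0),
\end{equation}
where $h_\tau$ is obtained by replacing each $x_j(t)$ by $x_j(\tau^{-c_{ij}}t)$. By continuity, the left side lies in $U$ for $\tau=0$ too.

(i) Fix an inner flip in row $i$. With $u_1,h,u_2$ as above, with nonzero parameters, consider the flags
\begin{equation}\label{eq:chart}
u_1\cdot g_\tau\cdot h\cdot\big(g_\tau^{-1}x_i(t)\big)\cdot u_2\,F_0,\qquad \tau,t\in\R,\quad\tau t<1 .
\end{equation}
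They lie in $UF_0$. The matrices $g_\tau$ and $g_\tau^{-1}x_i(t)$ have nonzero upper right entries $1$ and $\tau t-1$, so the partial products of \eqref{eq:chart} form a gallery. This gallery determines the parameters one after the other. By (B2) and invariance of domain, \eqref{eq:chart} is an open embedding into $X$.

Fixing the signs in $u_1,h,u_2$ thus gives a connected open subset of $X$, which we call a \emph{bridge}. By \eqref{eq:wall}, its part where $\tau\ne0$ consists of the flags
\[u_1\,x_i(1/\tau)\,h_\tau\,x_i\big(-(1-\tau t)/\tau\big)\,u_2\,F_0 .\]
This part is dense in the bridge and is the union of two cells related by an active flip. Every such pair of cells arises in this way.

Now let $F\in X$ have a gallery with exactly one special step, of type $i$ with $m_i=1$. This step leads from $u_1F_0$ to $u_1g_0F_0$. As long as the letter $i$ does not recur, the gallery continues through points $u_1g_0hF_0$, since these lie in $U\dot s_iF_0$ and are therefore the non-special points of their panels. As $F\in UF_0$, the letter $i$ must recur. That step leads from $u'g_0F_0$, where $u'=u_1g_0hg_0^{-1}\in U$, to a point $u'x_i(t)F_0$ with $t\in\R$. The remaining steps are not special. So $F$ is of the form \eqref{eq:chart} with $\tau=0$.

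Hence the cells and bridges cover $X$ up to a closed semialgebraic set of codimension at least two, whose removal does not change $\pi_0(X)$. If two of these connected open sets meet, they share a cell, by density. This proves (i).

(ii) Take $u_1$ and $h$ as for the final flip of row $i$. For each $\tau\in\R$, the flag $u_1g_\tau hF_0$ ends a gallery, so it is transverse to $F_0$. Since $g_\tau\in P_\Theta$, its projection equals $u_1g_\tau hg_\tau^{-1}F_0^\Theta\in UF_0^\Theta$. We obtain a path in $X_\Theta$. At $\tau=\pm1$ it passes through $u_1x_i(\pm1)h_{\pm1}F_0^\Theta$, and these two products are related by the final flip.
\end{proof}

\subsection{\texorpdfstring{$\Theta$}{Theta}-flags when a long root is omitted}

\begin{prop}\label{prop:partial}
Suppose that some long root is not in $\Theta$. Then the components of $X_\Theta$ are classified by the signs of the $\delta_i$ with $i\in\Theta$ and $m_i=1$, and all choices of signs occur.
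\end{prop}

\begin{proof}
Call a flip \emph{free} if, at every pattern, it preserves the component of $X_\Theta$ to which the cell projects. The final flips of the rows outside $\Theta$ are free by Proposition \ref{prop:cells}(ii).

If a free flip $f$ toggles an inner flip $f'$, then $f'$ is free. Indeed, at a pattern where $f'$ is not active, we write $f'=ff'f$, and the middle flip is then active. Now the final flip of an omitted long row toggles the last inner flip of that row. Since $\Sigma$ is connected, all its elements are free. If $p=q+1$, each inner flip $f_{q,k}$ is toggled by $f_{q-1,k-1}\in\Sigma$, so it is free too. Thus all inner flips are free. (For $p=q=2$ there are none.)

By Lemma \ref{lem:flip}, two patterns with the same signs of the $\delta_i$, $i\in\Theta$, differ by a product of free flips, and the final flips realize all choices of signs. These signs are constant on components by Lemma \ref{lem:delta}(b).
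\end{proof}

This gives the number of components in the first item of each of Theorems \ref{th:A}, \ref{th:B} and \ref{th:C}.

\subsection{Quadratic functions on a cube}

In this subsection $\Sigma$ is any finite connected graph, and $Q:\FF_2^\Sigma\to\FF_2$ has the form
\begin{equation}\label{eq:Q}
Q(x)=\sum_{\text{edges }\{f,g\}}x_fx_g+\text{an affine function}.
\end{equation}
We identify $f\in\Sigma$ with a basis vector and put $\partial_fQ(x)=Q(x+f)+Q(x)$. Then \eqref{eq:Q} holds if and only if each $\partial_fQ$ is, up to a constant, the sum of the $x_g$ over the neighbours $g$ of $f$. We join $x$ to $x+f$ whenever $\partial_fQ(x)=0$. This makes each of the two level sets of $Q$ a graph.

\begin{lemma}\label{lem:cube}\leavevmode
\begin{enumerate}
\item[(i)] Let $\Sigma$ be a path with three vertices, or a complete graph on four vertices minus an edge. Then each level set either is connected with more than one point, or consists of exactly $2^{|\Sigma|-2}$ isolated points.
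\item[(ii)] Let $\Sigma$ contain the diagram $E_6$ as an induced subgraph. Then the non-isolated points of each level set form a nonempty connected set.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $y_1y_2$ on $\FF_2^2$ has two connected level sets: the single point $S=\{(1,1)\}$ and the triple $T$ of the other points. For $C,C'\in\{S,T\}$ and $v\ne0$,
\begin{equation}\label{eq:ST}
C+v\ \text{ meets }\ C'\quad\text{unless}\quad C=C'=S .
\end{equation}

(i) Up to affine terms, $Q$ is $(x_1+x_3)x_2$ or $(x_1+x_3+x_4)(x_2+x_3+x_4)$. After adding constants to the two factors, we get $Q=y_1y_2+\lambda$, where $\lambda$ is an affine function of $x_3$, or of $(x_3,x_4)$. These variables range over an edge or a $4$-cycle, which we call the base. Changing one of them translates $(y_1,y_2)$ by a nonzero vector.

A level set has one fibre, $S$ or $T$, over each point of the base. By \eqref{eq:ST}, neighbouring fibres are joined unless both are $S$. Since $\lambda$ is affine, either all the fibres are $S$, or at most half of them are. In the first case all points are isolated. In the second case the level set is connected.

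(ii) First let $\Sigma=E_6$. The quadratic part of $Q$ is $(x_1+x_6)x_2+(x_3+x_6)x_4+x_5x_6$. So, up to a constant, $Q=y_1y_2+y_3y_4+y_5y_6$ in suitable affine coordinates. A step changes one of $y_1,\dots,y_5$, or changes $y_1,y_3,y_6$ together.

For $C,D\in\{S,T\}$, the \emph{lower block} $CD$ is the connected set $C\times D\times\FF_2\times\{0\}$. Each level set also contains one connected \emph{upper block} $CD=C\times D\times\{y_5\}\times\{1\}$ for each pair $C,D$. By \eqref{eq:ST}, a lower block $CD$ is joined to the upper block $C'D'$ of its level unless $C=C'=S$ or $D=D'=S$.
\begin{itemize}
\item At level $0$ the lower blocks are $TT$ and $SS$. The first is joined to all four upper blocks, and the second to the upper $TT$.
\item At level $1$ the lower blocks are $TS$ and $ST$. They are joined to the upper $ST$ and $TS$ respectively, and both to the upper $TT$. The upper $SS$ is an isolated point.
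\end{itemize}
This proves the claim for $E_6$.

We now add vertices one at a time, keeping the graph connected. Let $f$ be the new vertex. Call a point \emph{lonely} if it is isolated within its half-cube $\{x_f=0\}$ or $\{x_f=1\}$. By induction, the points of a given level which are not lonely form one nonempty connected set in each half. If $x$ is lonely, then $x+f$ is not, because $\partial_gQ(x+f)\ne\partial_gQ(x)$ for a neighbour $g$ of $f$. So every non-isolated point lies in, or is joined to, one of the two connected sets of its level. It remains to join these two sets.

The six functions $\partial_gQ$, $g\in E_6$, have independent linear parts on each half. So at most $1/64$ of the points of each half are lonely. The equation $\partial_fQ=0$ defines an affine hyperplane $H$ of $\{x_f=0\}$. The polar form of $Q$ has rank at least $6$ on this half, hence at least $4$ on $H$. Thus $Q|_H$ is, in suitable affine coordinates, $y_1y_2$ plus a function of the other coordinates, and it takes each value on at least a quarter of $H$.

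So for each level $c$, at least $1/8$ of the points of $\{x_f=0\}$ satisfy $Q(x)=Q(x+f)=c$. Since $1/8>2/64$, there is one for which neither $x$ nor $x+f$ is lonely.
\end{proof}

\subsection{Full flags in \texorpdfstring{$\SO_0(p,q)$, $p\ne q+1$}{SO(p,q), p not q+1}}\label{sec:full}

For any $p\ge q$, a \emph{long pattern} is the restriction of a pattern to the long rows. A \emph{class} is an equivalence class of long patterns under the active flips of $\Sigma$. A long pattern whose rows are all constant is a class by itself. These $2^\ell$ classes are called \emph{thin}, and the others \emph{thick}.

If $p\ne q+1$, patterns and long patterns coincide, so the classes are the components of $X$ by Proposition \ref{prop:cells}. If $p=q+1$, each component of $X$ determines a class. In this case too $\zeta$ depends only on the class, by Lemmas \ref{lem:z} and \ref{lem:flip} and because $\sigma_q\in\Spin(p)\times\{1\}$.

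\begin{prop}\label{prop:classes}
The map $\zeta$ is injective on thick classes.
\begin{itemize}
\item If $q\ge4$, its image is $Z$, so there are $3\cdot2^\ell$ classes.
\item If $q=3$, its image is the set of values not taken on thin classes. The thin classes take one value if $p>q$ and four if $p=q$, so there are $4+7=11$ and $8+12=20$ classes respectively.
\item If $q=2$, there are $2+1=3$ classes if $p>q$, and $4+0=4$ classes if $p=q$.
\end{itemize}
\end{prop}

\begin{proof}
For $p>q=2$ the classes are $\{++\}$, $\{--\}$ and $\{+-,-+\}$. For $p=q=2$ there is no inner flip. Assume now that $q\ge3$.

The group $\FF_2^\Sigma$ has $2^\ell$ orbits on long patterns. They are cubes, permuted simply transitively by the products of final flips of long rows. By Lemma \ref{lem:flip} and \eqref{eq:cliff}, on each cube $\zeta=(-1)^Q\zeta_0$, where $\partial_fQ=0$ exactly when $f$ is active. The activity of $f$ is changed exactly by its neighbours in $\Sigma$, so $Q$ has the form \eqref{eq:Q}.

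By \eqref{eq:cliff}, the $2^\ell$ products of distinct long $\gamma_i$ are distinct modulo $\pm1$, and when $p>q$ this remains true of their $\Spin(q)$-components. So different cubes have different $\pm\zeta_0$. The $2^{\ell+1}$ level sets are therefore exactly the fibres of $\zeta$ over $Z$. Their connected components are the classes, and their isolated points are the thin classes.

If $q\ge4$, then $\Sigma$ contains an induced $E_6$, made of a path and one more vertex attached to its middle:
\[
\begin{array}{lll}
p>q:&f_{q-1,2},\ f_{q-1,4},\ f_{q-2,5},\ f_{q-3,4},\ f_{q-3,2}&\text{and}\quad f_{q-2,7},\\[2pt]
p=q:&f_{q,2},\ f_{q,4},\ f_{q-2,5},\ f_{q',4},\ f_{q',2}&\text{and}\quad f_{q-3,4}.
\end{array}
\]
The first is starred in the array above. Lemma \ref{lem:cube}(ii) gives exactly one thick class in each fibre.

If $p=q=3$, then $\Sigma$ is the path $f_{3,2},f_{1,3},f_{3',2}$. If $p>q=3$, its vertices are $f_{2,2},f_{1,3},f_{2,4},f_{1,5}$, and only the first and the last are not adjacent. By Lemma \ref{lem:cube}(i), the thin classes fill $8/2=4$ fibres in the first case and $4/4=1$ fibre in the second. Every other fibre is one thick class.
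\end{proof}

\subsection{\texorpdfstring{$(1,\dots,q)$-flags in $\SO_0(q+1,q)$}{(1,...,q)-flags in SO(q+1,q)}}

\begin{prop}\label{prop:B}
Let $p=q+1$. There are $q+1$ components of $X$ over each thin class. There are two over each thick class, distinguished by the sign of $\delta_q$.
\end{prop}

\begin{proof}
An active flip in row $q$ exchanges two consecutive opposite signs and does nothing else. These flips therefore rearrange the $q$ signs of that row arbitrarily. Over a thin class no other flip is active, so the components are classified by the number of minus signs in row $q$.

A thick class contains a long pattern at which some $f\in\Sigma$ is active. Each neighbour of $f$ is active either before or after $f$ is applied. Following a path in $\Sigma$, we find a long pattern $\eta$ in the class at which $f_{q-1,2}$ is active. Every component over the class contains a cell with long pattern $\eta$.

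The flip $f_{q-1,2}$ changes exactly one sign of row $q$. By applying it twice, and rearranging row $q$ before, between and after, we can change any two signs of that row and return to $\eta$. So there are at most two components over the class. The final flip of row $q$ preserves $\eta$ and changes the sign of $\delta_q$, so there are exactly two.
\end{proof}

The totals are $2\cdot3+2=8$ for $q=2$, then $4\cdot4+14=30$ for $q=3$, and $(q+1)2^{q-1}+2^{q+1}=(q+5)2^{q-1}$ for $q\ge4$.

\subsection{\texorpdfstring{$(1,\dots,q-1)$-flags in $\SO_0(p,q)$}{(1,...,q-1)-flags in SO(p,q)}}

\begin{prop}\label{prop:theta}
Let $p>q$ and $\Theta=\{1,\dots,q-1\}$. The projection $\pi$ identifies the classes with the components of $X_\Theta$.
\end{prop}

\begin{proof}
For a class $\lambda$, let $X^\lambda$ be the union of the components of $X$ over $\lambda$. The open set $\pi(X^\lambda)$ is connected. This is clear if $p>q+1$. If $p=q+1$, we can rearrange row $q$ and, by Proposition \ref{prop:cells}(ii), change its last sign, so the signs of that row do not matter.

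The fibres of $\pi$ are the $q$-panels. In the fibre over a point of $X_\Theta$, all points but one are transverse to $F_\infty$, by (B3). By symmetry the same holds for $F_0$. So the sets $\pi(X^\lambda)$ cover $X_\Theta$.

Suppose that two of them meet. By density, they share the projection of a point $ux_q(t)F_0$ of a cell, where $u$ is the product of the first $N-1$ factors. In the corresponding panel, $uF_0$ is not transverse to $F_0$ by (B4), and $u\dot s_qF_0$ is not transverse to $F_\infty$. All the other points lie in cells with the same long pattern. So the two classes are equal.
\end{proof}

All the numbers of components in Theorems \ref{th:A}, \ref{th:B} and \ref{th:C} are now established.

\section{The involution and obstructions on Anosov subgroups}\label{sec:iota}

\subsection{Computing the involution}

\begin{lemma}\label{lem:proj}
The map $\pi_0(X)\to\pi_0(X_\Theta)$ commutes with $\iota$.
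\end{lemma}

\begin{proof}
Write $u\in X$ as $u'v$, with $u'\in U_\Theta$ and $v\in U\cap P_\Theta$. Then $\pi(uF_0)=u'F_0^\Theta$ and $\pi(u^{-1}F_0)=v^{-1}\iota(u'F_0^\Theta)$. The group $U\cap P_\Theta$ is connected and fixes $F_0^\Theta$ and $F_\infty^\Theta$, so it preserves each component of $X_\Theta$.
\end{proof}

By Proposition \ref{prop:theta}, it follows that $\iota$ acts on the classes even when $p=q+1$.

\begin{lemma}\label{lem:stable}
The involution permutes the thin classes without fixed point. A thick class is stable if and only if $\zeta^2=1$ on it.
\end{lemma}

\begin{proof}
For $i$ long, let $\phi_i:U\to\R$ be the homomorphism given by the $\mathfrak g_{\alpha_i}$-component of the logarithm. On a cell, $\phi_i$ is the sum of the parameters in row $i$, so it takes both signs exactly when that row is not constant. Since cells are dense, a component of $X$ lies over a thin class if and only if no $\phi_i$ takes both signs on it. As $\phi_i(u^{-1})=-\phi_i(u)$, the involution sends each thin class to the thin class with the opposite signs.

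Hence $\iota$ also permutes the thick classes. On these, $\zeta$ is injective and $\zeta\circ\iota=\zeta^{-1}$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems \ref{th:A}, \ref{th:B} and \ref{th:C}]
It remains to count the stable components.

Suppose that $\Theta$ omits a long root. By Proposition \ref{prop:partial} and Lemma \ref{lem:delta}(c), the components are sign vectors $(\epsilon_i)$, and $\iota$ sends $(\epsilon_i)$ to $(\kappa_i\epsilon_{i^*})$. If $p=q$ is odd and $q,q'\in\Theta$, the stable components are those with $\epsilon_q=\epsilon_{q'}$. In the other cases, none is stable if $\kappa_i=-1$ for some $i\in\Theta$, and all are stable otherwise. This is the first item of each theorem.

For the other items we use Lemma \ref{lem:stable} and the identity $b_I^2=(-1)^{|I|/2}$ for $|I|$ even.

Let $p>q$. By \eqref{eq:Z}, exactly $n_q$ elements of $Z$ have square $1$, so there are $n_q$ stable classes when $q\ge4$. When $q=3$ these elements are $\pm1$. The common value of the thin classes equals its inverse, so it is one of the two, and there is exactly one stable class. When $q=2$ the only thick class is stable. With Proposition \ref{prop:theta}, this gives the second items of Theorems \ref{th:A} and \ref{th:B}.

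Let $p=q+1$ and $\Theta=\Delta$. By Proposition \ref{prop:B}, a component is stable if and only if its class is stable and $\kappa_q=1$. So there is no stable component if $q\equiv1,2\pmod4$, and there are two for each stable class otherwise.

Finally let $p=q$ and $\Theta=\Delta$. The four elements $(\pm a_J,\pm b_I)$ of $Z$ have square $1$ if and only if $4$ divides both $|I|$ and $|J|$. By \eqref{eq:Z},
\[
|I|+|J|=\begin{cases}
q&\text{if $q$ is even},\\
q-1&\text{if $q$ is odd and }q\notin I,\\
q+1&\text{if $q$ is odd and }q\in I.
\end{cases}
\]
Among the $n_q/2$ sets $I$ whose size is divisible by $4$, we therefore keep all if $q\equiv0$, those without $q$ if $q\equiv1$, none if $q\equiv2$, and those containing $q$ if $q\equiv3\pmod4$. This gives $2n_q$, $2n_{q-1}$, $0$ and $2(n_q-n_{q-1})$ elements respectively. For $q=2$ and $q=3$ the number is $0$. For $q\ge4$ each of these elements is the value of exactly one thick class.
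\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
In these cases $X_\Theta$ has no stable component, by Theorems \ref{th:B} and \ref{th:C}. Theorem \ref{th:DGR} applies.
\end{proof}

\begin{thebibliography}{SSVZ00}

\bibitem[AS20]{AS} E. Alves and N. C. Saldanha, \emph{On the homotopy type of intersections of two real Bruhat cells}, arXiv:2012.11651.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI and VII--VIII, Hermann, 1968 and 1975.

\bibitem[BT65]{BT} A. Borel and J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965).

\bibitem[Deo85]{Deo} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I}, Invent. Math. 79 (1985).

\bibitem[Dey25]{Dey} S. Dey, \emph{On Borel Anosov subgroups of $\SL(d,\R)$}, Geom. Topol. 29 (2025).

\bibitem[DGR24]{DGR} S. Dey, Z. Greenberg and J. M. Riestenberg, \emph{Restrictions on Anosov subgroups of $\mathrm{Sp}(2n,\R)$}, Trans. Amer. Math. Soc. 377 (2024).

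\bibitem[ER25]{ER} P. Evans and J. M. Riestenberg, \emph{Transverse spheres in flag manifolds}, arXiv:2507.19306.

\bibitem[FZ99]{FZ} S. Fomin and A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999).

\bibitem[GSV03]{GSV} M. Gekhtman, M. Shapiro and A. Vainshtein, \emph{The number of connected components in double Bruhat cells for nonsimply-laced groups}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem[GW12]{GW12} O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012).

\bibitem[Jan83]{Jan} W. A. M. Janssen, \emph{Skew-symmetric vanishing lattices and their monodromy groups}, Math. Ann. 266 (1983).

\bibitem[Kna02]{Kna} A. W. Knapp, \emph{Lie groups beyond an introduction}, second edition, Birkh\"auser, 2002.

\bibitem[KT24]{KT} C. Kineider and R. Troubat, \emph{Connected components of the space of flags of $\SO_0(p,q)$ transverse to a fixed pair and restrictions on Anosov subgroups}, arXiv:2411.08679.

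\bibitem[Lab06]{Lab} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006).

\bibitem[Lus94]{Lus} G. Lusztig, \emph{Total positivity in reductive groups}, in: Lie theory and geometry, Progr. Math. 123, Birkh\"auser, 1994.

\bibitem[Rie97]{Rie} K. Rietsch, \emph{The intersection of opposed big cells in real flag varieties}, Proc. Roy. Soc. London Ser. A 453 (1997).

\bibitem[SSV97]{SSV1} B. Shapiro, M. Shapiro and A. Vainshtein, \emph{Connected components in the intersection of two open opposite Schubert cells in real complete flag manifold}, arXiv:alg-geom/9704013.

\bibitem[SSV98]{SSV2} B. Shapiro, M. Shapiro and A. Vainshtein, \emph{Skew-symmetric vanishing lattices and intersections of Schubert cells}, Internat. Math. Res. Notices (1998).

\bibitem[SSVZ00]{SSVZ} B. Shapiro, M. Shapiro, A. Vainshtein and A. Zelevinsky, \emph{Simply-laced Coxeter groups and groups generated by symplectic transvections}, Michigan Math. J. 48 (2000).

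\bibitem[Zel00]{Zel} A. Zelevinsky, \emph{Connected components of real double Bruhat cells}, Internat. Math. Res. Notices (2000).

\end{thebibliography}

\end{document}
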